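\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{note}{Remark}

\newcommand{\Pb}{{\sf P}}
\newcommand{\E}{{\sf E}}

\begin{document}
\title{A short proof of $r$-colorability\\ of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $r$-colorability of the binomial random hypergraph $H(n,k,p)$ when both $k$ and $r$ may depend on $n$. We give a short second moment proof that if
$$
 k\ge 6,\quad kr\to\infty,\quad kr\le n^{1/5}\quad\mbox{and}\quad
 p\le \frac1{20}\,r^{k-1}\,\frac n{\binom nk},
$$
then $H(n,k,p)$ is $r$-colorable with probability tending to $1$. This contains the main theorem of Kupavskii and Shabanov (2011) and improves their bound by a factor $k^{1+o(1)}$. Apart from Chebyshev's and the Cauchy--Schwarz inequalities, the only tool is Hoeffding's bound for the binomial distribution. One further estimate replaces $1/20$ by $(1-\varepsilon)\ln r$, which is asymptotically best possible.

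\medskip
\noindent\textbf{Keywords:} \emph{random hypergraph, colorings of hypergraphs, threshold probability, second moment method}.
\end{abstract}

\section{Introduction and history of the problem}

We ask how large $p$ can be if $H(n,k,p)$ is to remain $r$-colorable. We fix the terminology first and then describe what is known.

\subsection{Main definitions}

Write $[n]=\{1,\ldots,n\}$. The \emph{random hypergraph} $H(n,k,p)$ has vertex set $[n]$, and each $k$-subset of $[n]$ is an edge with probability $p$, independently of the others. An \emph{$r$-coloring} is a map $\sigma:[n]\to[r]$. It is \emph{proper} if it is constant on no edge, and a hypergraph that has a proper $r$-coloring is \emph{$r$-colorable}. The parameters $k$, $r\ge2$ and $p$ are functions of $n$. All limits are taken as $n\to\infty$, and $n$ is assumed to be sufficiently large.

\subsection{Previous results}

For fixed $k$ and $r=2$, lower bounds for the threshold were found by Alon and Spencer \cite{AS} and by Achlioptas, Kim, Krivelevich and Tetali \cite{AKKT}. Achlioptas and Moore \cite{AM} then nearly matched the first moment upper bound by the second moment method. Following the work of Achlioptas and Naor \cite{AN} on graphs, Dyer, Frieze and Greenhill \cite{DFG} treated arbitrary fixed $k$ and $r$, and their bound was sharpened in \cite{ACG}. In these papers on hypergraphs the threshold is located near
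\begin{equation}\label{pstar}
 p^*=r^{k-1}\ln r\,\frac n{\binom nk}.
\end{equation}
The proof in \cite{DFG} combines an optimization over matrices, Laplace's method and a sharp threshold theorem, all for constant $k$ and $r$.

The case of fixed $k$ and growing $r$ was studied by Krivelevich and Sudakov \cite{KrivSud}, and more precisely by Demidovich and Shabanov \cite{DemShab}. For $r=2$ and growing $k$, Duraj, Kozik and Shabanov \cite{DKS} found the sharp threshold under the assumptions $k=o(n)$ and $\ln n=o(k)$.

The following theorem allows both parameters to grow. Put
$$
 \varphi(k)=4\left\lfloor\sqrt{\frac{\ln k}{\ln(2\ln k)}}\right\rfloor^{-1}.
$$

\begin{theorem}[A. Kupavskii, D. A. Shabanov, \cite{KS}]\label{thm:KS}
For each constant $\delta\in(0,1)$ there is $k_0(\delta)$ with the following property. If $k\ge k_0(\delta)$, $r\ge2$,
\begin{equation}\label{KScond}
 (k-1)\ln r<\frac{1-\delta}2\ln n,\qquad r^{k-1}k^{-\varphi(k)}\ge 6\ln n
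\end{equation}
and
\begin{equation}\label{KSp}
 p\le\frac12\,\frac{r^{k-1}}{k^{1+\varphi(k)}}\,\frac n{\binom nk},
\end{equation}
then $\Pb\left(H(n,k,p)\mbox{ is $r$-colorable}\right)\to1$.
\end{theorem}

The proof in \cite{KS} (see also \cite{KS2}) controls the degrees, edge intersections and triangles of $H(n,k,p)$. It then applies a coloring theorem for deterministic hypergraphs, proved by random recoloring and the Local Lemma. Later results of this deterministic type, such as \cite{KozShab,AkhShab}, also rest on the analysis of recoloring algorithms.

\section{New results}

\subsection{Main result}

We work under the conditions
\begin{equation}\label{cond}
 k\ge6,\qquad r\ge 2,\qquad kr\to\infty,\qquad kr\le n^{1/5}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{cond} holds and
$$
 p\le\frac1{20}\,r^{k-1}\,\frac n{\binom nk}.
$$
Then $\Pb\left(H(n,k,p)\mbox{ is $r$-colorable}\right)\to1$.
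\end{theorem}

Compared with Theorem \ref{thm:KS}, the range of $k$ and $r$ is wider and the factor $k^{1+\varphi(k)}$ has disappeared. The proof uses no structural property of the random hypergraph. We count nearly balanced proper colorings, giving each a weight that makes its expected contribution exactly $1$. In the second moment, one of the two colorings can then be replaced by a uniformly random map $[n]\to[r]$. The expectation splits into $r$ independent factors, one for each class of the other coloring, and each factor is $1+o(1/r)$. Thus neither Laplace's method nor a sharp threshold theorem is needed.

Several ingredients come from earlier work. The second moment method for colorings is that of \cite{AM,AN,DFG}, and the idea of treating a pair of colorings one class at a time goes back to \cite{AN}. Weighted counts of solutions were used by Achlioptas and Peres \cite{AP}. Our weight is the likelihood ratio of a planted model; such ratios, restricted to nearly balanced partitions, are standard in community detection (see, e.g., \cite{BMNN}). That the second moment method can give probability $1-o(1)$ directly when $k$ grows was shown by Frieze and Wormald \cite{FW} for $k$-SAT and in \cite{DKS} for two colors. The latter is the closest argument known to us. Its assumption $\ln n=o(k)$ is incompatible with \eqref{KScond}. What we add is the factorization and an estimate of the factors that is uniform in $k$ and $r$.

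In $\S$2.2 we derive Theorem \ref{thm:KS} from Theorem \ref{thm:main}, and Section 3 proves Theorem \ref{thm:main}. Section 4 is not needed for either theorem. It shows that under \eqref{cond} the sharp threshold is exactly \eqref{pstar}.

\subsection{Proof of Theorem \ref{thm:KS}}

Take $k_0=10$ for every $\delta$. The first condition in \eqref{KScond} gives $r^{k-1}<\sqrt n$. Hence $r\le n^{1/18}$ and $k\le\log_2n$, so $kr\le n^{1/5}$. The second condition gives $r^{k-1}\to\infty$, so $kr\to\infty$. Finally, $\frac12k^{-1-\varphi(k)}\le\frac1{20}$, and Theorem \ref{thm:main} applies.\hfill$\Box$

\section{Proof of Theorem \ref{thm:main}}

\subsection{General lemma}

For a probability vector $x=(x_1,\ldots,x_r)$ put
$$
 F(x)=\sum_{j=1}^r x_j^k-r^{1-k}.
$$
By convexity, $F(x)\ge0$. Color $s$ points independently and uniformly with $r$ colors, and let $x_j$ be the fraction of points that receive color $j$. We write $\E_s$ for the expectation over this random vector $x$.

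\begin{lemma}\label{lem:general}
Suppose that \eqref{cond} holds and that $\beta=\beta(n)\in(0,r]$ satisfies
\begin{equation}\label{row}
 \max_{n/(2r)\le s\le n}\E_s\,e^{\beta sF(x)}\le1+o(1/r).
\end{equation}
If $\varepsilon\in(0,1)$ is fixed and $p\le(1-\varepsilon)\beta r^{k-1}n/\binom nk$, then $H(n,k,p)$ is $r$-colorable with probability tending to $1$.
\end{lemma}

\begin{proof}
\emph{The model.} Let $e_1,\ldots,e_M$ be independent uniform elements of $[n]^k$, where $M$ is an independent Poisson variable with mean $\lambda=-\frac{n^k}{k!}\ln(1-p)$. Declare a $k$-set to be an edge if one of its $k!$ orderings occurs among the $e_t$. These events are independent and have probability $1-e^{-\lambda k!/n^k}=p$, so we obtain $H(n,k,p)$. Since $k^2=o(n)$ and $p\le n(kr/n)^k=o(1)$,
\begin{equation}\label{lambda}
 \lambda\le(1+o(1))\,p\binom nk\le(1-\varepsilon+o(1))\,\beta r^{k-1}n.
\end{equation}
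For any function $g$ on $[n]^k$ with average value $\bar g$, conditioning on $M$ gives
\begin{equation}\label{poisson}
 \E\prod_{t=1}^Mg(e_t)=\E\,\bar g^{\,M}=e^{\lambda(\bar g-1)}.
\end{equation}

\emph{The first moment.} Let $\mathcal B$ be the set of $r$-colorings whose class sizes $n_1,\ldots,n_r$ all satisfy $|n_i-n/r|\le n^{3/4}/r$. By Chebyshev's inequality and a union bound, $|\mathcal B|/r^n\ge1-r^2/\sqrt n\to1$. Since $k=o(n^{1/4})$, we have, uniformly over $\mathcal B$,
\begin{equation}\label{balance}
 n_i\ge n/(2r),\qquad (n_i/n)^{k-1}=(1+o(1))\,r^{1-k}.
\end{equation}
Let $q_\sigma=\sum_i(n_i/n)^k$ be the fraction of tuples in $[n]^k$ that are monochromatic under $\sigma$. By convexity $q_\sigma\ge r^{1-k}$, and by \eqref{balance} $q_\sigma=o(1)$ on $\mathcal B$. For $\sigma\in\mathcal B$ define
$$
 L_\sigma=\prod_{t=1}^M\frac{I\{e_t\mbox{ is not monochromatic under }\sigma\}}{1-q_\sigma},
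 \qquad X=r^{-n}\sum_{\sigma\in\mathcal B}L_\sigma .
$$
If $X>0$, then the hypergraph is $r$-colorable. By \eqref{poisson}, $\E L_\sigma=1$, so $\E X\to1$. As $\Pb(X>0)\ge(\E X)^2/\E X^2$, it remains to show that $\E X^2\le1+o(1)$.

\medskip
\emph{The second moment.} Let $\sigma,\tau\in\mathcal B$, and let $q_{\sigma\tau}$ be the fraction of tuples that are monochromatic under both. By \eqref{poisson} and inclusion--exclusion,
$$
 \E L_\sigma L_\tau
 =\exp\left\{\lambda\,\frac{q_{\sigma\tau}-q_\sigma q_\tau}{(1-q_\sigma)(1-q_\tau)}\right\}.
$$
Let $n_i$ be the size of the $i$-th class of $\sigma$, and let $x^{(i)}_j$ be the fraction of this class on which $\tau$ equals $j$. Then $q_{\sigma\tau}=\sum_i(n_i/n)^k\sum_j\bigl(x^{(i)}_j\bigr)^k$. Since $q_\tau\ge r^{1-k}$,
$$
 q_{\sigma\tau}-q_\sigma q_\tau\le\sum_{i=1}^r(n_i/n)^k\,F\bigl(x^{(i)}\bigr).
$$
By \eqref{lambda} and \eqref{balance}, $\lambda(n_i/n)^k\le\beta n_i(1-q_\sigma)(1-q_\tau)$ for large $n$. Hence
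$$
 \E L_\sigma L_\tau\le\prod_{i=1}^r e^{\beta n_iF(x^{(i)})}.
$$
The right-hand side is defined and positive for every map $\tau:[n]\to[r]$, so we may extend the sum over $\tau$ to all such maps. For a uniformly random map, the vectors $x^{(1)},\ldots,x^{(r)}$ are independent, because they depend on disjoint sets of vertices. Therefore, by \eqref{row},
$$
 \E X^2\le r^{-n}\sum_{\sigma\in\mathcal B}\ \prod_{i=1}^r\E_{n_i}e^{\beta n_iF(x)}
 \le\bigl(1+o(1/r)\bigr)^r=1+o(1).\qedhere
$$
\end{proof}

\subsection{The estimate for one color class}

\begin{lemma}\label{lem:row}
Under \eqref{cond}, the bound \eqref{row} holds with $\beta=1/18$.
\end{lemma}

\begin{proof}
Let $s\ge n/(2r)$ and put
$$
 x_*=\max_jx_j,\qquad \Delta=\max_j|x_j-1/r|,\qquad Z=s\Delta^2.
$$
Hoeffding's inequality \cite{H} states that $\Pb(|x_j-1/r|\ge y)\le2e^{-2sy^2}$ for $y>0$. So $\Pb(Z>t)\le2re^{-2t}$, and
\begin{equation}\label{eZ}
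 \E_s e^Z=1+\int_0^\infty e^t\,\Pb(Z>t)\,dt\le3r.
\end{equation}
We compare $e^{sF(x)/18}$ with $e^Z$ in two cases.

\medskip
\emph{Case 1: $x_*\le3/(2r)$.} Apply Taylor's formula to each $x_j^k$ at the point $1/r$. The linear terms sum to zero, so
\begin{equation}\label{near}
 sF(x)\le\eta Z,\qquad\mbox{where }\ \eta=k^2r\left(\frac3{2r}\right)^{k-2}.
\end{equation}
Since $k\ge6$ and $3/(2r)\le3/4$,
\begin{equation}\label{eta}
 \eta\le\left(\frac32\right)^4\frac{k^2(3/4)^{k-6}}{r^3}=O\left(\frac1{kr^3}\right)=o\left(\frac1{r^2}\right).
\end{equation}
In particular $\eta\le1$, and convexity gives $e^{sF(x)/18}\le e^{\eta Z}\le1+\eta e^Z$.

\medskip
\emph{Case 2: $x_*>3/(2r)$.} Now $\Delta\ge x_*-1/r>x_*/3$, so
$$
 F(x)\le x_*^{k-1}\le x_*^2\le9\Delta^2 .
$$
Also $\Delta>1/(2r)$, so $Z\ge n/(8r^3)$. Thus $e^{sF(x)/18}\le e^{Z/2}\le e^{-n/(16r^3)}e^Z$.

\medskip
Combining the two cases with \eqref{eZ}, \eqref{eta} and $r\le n^{1/5}$, we get
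$$
 \E_s\,e^{sF(x)/18}\le1+3r\left(\eta+e^{-n/(16r^3)}\right)=1+o(1/r).\qedhere
$$
\end{proof}

\subsection{The completion of the proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:row}, we may apply Lemma \ref{lem:general} with $\beta=1/18$ and $\varepsilon=1/10$. Then $(1-\varepsilon)\beta=1/20$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:KS}.\hfill$\Box$

\section{The sharp threshold}

A more careful treatment of Case 2 closes the gap between Theorem \ref{thm:main} and the first moment bound.

\begin{theorem}\label{thm:sharp}
Suppose that \eqref{cond} holds and $\varepsilon\in(0,1)$ is fixed. With $p^*$ as in \eqref{pstar},
$$
 \Pb\left(H(n,k,p)\mbox{ is $r$-colorable}\right)\to
 \begin{cases}1,&\mbox{if }p\le(1-\varepsilon)p^*,\\ 0,&\mbox{if }p\ge(1+\varepsilon)p^*.\end{cases}
$$
\end{theorem}

The second assertion is standard (see \cite[Lemma 2]{KS}), and for fixed $k$ the first follows from \cite{KrivSud}. We do not know of an earlier proof of the first assertion for the whole range \eqref{cond}.

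\subsection{A stronger estimate for one color class}

\begin{lemma}\label{lem:sharp}
Under \eqref{cond}, the bound \eqref{row} holds with $\beta=(1-\varepsilon)\ln r$ for every fixed $\varepsilon\in(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eta}, $\beta\eta=O\bigl(\ln r/(kr^3)\bigr)=o(1/r^2)$. So \eqref{near} and \eqref{eZ} show, as before, that the event $\{x_*\le3/(2r)\}$ contributes at most $1+3r\beta\eta=1+o(1/r)$ to the expectation.

For the complementary event we use the entropy form of Hoeffding's bound \cite[Theorem 1]{H}. For $1/r<y\le1$ it states that $\Pb(x_j\ge y)\le e^{-sD(y)}$, where
$$
 D(y)=y\ln(ry)+(1-y)\ln\frac{1-y}{1-1/r}\ge2\left(y-\frac1r\right)^2 .
$$
We claim that, uniformly for $3/(2r)<y\le1$,
\begin{equation}\label{entropy}
 D(y)\ge(1-o(1))\,y^{k-1}\ln r.
\end{equation}
Put $y_0=(5\ln r)^{-1/(k-3)}<1$. If $y\le y_0$, then $D(y)\ge2y^2/9\ge y^{k-1}\ln r$. Suppose that $y>y_0$, and let $h(y)=-y\ln y-(1-y)\ln(1-y)$. By concavity $h(y)/y$ decreases, so
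$$
 D(y)\ge y\ln r-h(y)\ge(1-\rho)\,y\ln r,\qquad\mbox{where }\ \rho=\frac{h(y_0)}{y_0\ln r}.
$$
To see that $\rho\to0$, pass to a subsequence on which $r$ either tends to infinity or is bounded. In the first case, $y_0\ge(5\ln r)^{-1/3}$ gives $\rho=O((\ln r)^{-2/3})$. In the second case $k\to\infty$, so $y_0\to1$ and $h(y_0)\to0$. This proves \eqref{entropy}.

The variable $x_*$ takes at most $s\le n$ values. Each value $y>3/(2r)$ has probability at most $re^{-sD(y)}$, and for such a value \eqref{entropy} gives
$$
 \beta F(x)\le\beta y^{k-1}\le(1-\varepsilon/2)D(y).
$$
Since $sD(y)\ge n/(4r^3)$, the event $\{x_*>3/(2r)\}$ contributes at most $nr\,e^{-\varepsilon n/(8r^3)}=o(1/r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Lemmas \ref{lem:general} and \ref{lem:sharp}, each used with $\varepsilon/2$, give the first assertion, because $(1-\varepsilon/2)^2\ge1-\varepsilon$.

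For the second, convexity shows that the number of monochromatic $k$-sets in any $r$-coloring is
$$
 \sum_{i=1}^r\binom{n_i}k\ge\frac1{k!}\sum_{i=1}^r\max(n_i-k,0)^k\ge\frac r{k!}\left(\frac nr-k\right)^k\ge\left(1-\frac{k^2r}n\right)r^{1-k}\binom nk .
$$
If $p\ge(1+\varepsilon)p^*$, then the expected number of proper $r$-colorings is therefore at most $r^ne^{-(1+\varepsilon-o(1))n\ln r}\to0$.\hfill$\Box$

\begin{note}
Besides Theorem \ref{thm:KS}, the paper \cite{KS} contains a degree bound for deterministic hypergraphs and results on list colorings. Our argument bypasses the former and makes no claim about the latter.
\end{note}

\end{document}
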